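# Exact Bounds on the Length Scales of the Two-Dimensional Forest-Fire Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the stationary state of the two-dimensional forest-fire model analytically and prove that the correlation length of the usual two-point function of trees diverges at least like a power of $p/f$. This follows from an inequality between the two correlation functions of the model: up to a constant and a factor $(1-\rho)/\ln^2(p/f)$, the sum of the tree correlations is at least the mean cluster size. We obtain $\nu_T\ge 1/3$ without any assumption, and $\nu_T\ge 1/2$ if the density $\rho$ stays away from one. A second inequality, $\nu_T\ge\lambda-\nu$, is violated by the Monte-Carlo exponents from which two different length scales were inferred. We also show that, once short time lags are admitted, the tree correlations reach at least half as far as the cluster correlations.

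**Keywords:** forest-fire model, correlation length, exponent inequalities, non-equilibrium systems

## 1. Introduction

The forest-fire model [1,2] is one of the standard examples of self-organized criticality. It is expected to become critical when the ratio $f/p$ of the lightning rate to the growth rate tends to zero. The mean cluster size then diverges for a simple reason, namely that growth and burning must balance [1,4]. No such argument is available for the correlations between the occupation numbers of two sites. In ordinary percolation these vanish even though the clusters are critical.

What is known about these correlations in two dimensions comes from simulations. After the early studies [2–4], Honecker and Peschel [5] found two diverging lengths. The tree correlations gave $\nu_T=0.541\pm0.004$ and the clusters gave $\nu=0.576\pm0.003$, while the cutoff of the cluster sizes had the exponent $\lambda=1.17\pm0.02$. They had earlier reported a similar splitting in one dimension [6]. Larger simulations by Grassberger [7] and by Pruessner and Jensen [8] showed that simple scaling fails and indicated that the measured exponents are transient. The asymptotic behaviour was left undecided.

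Exact results are available in one dimension [9–11] and in mean-field theory [12]. In two dimensions they concern the existence of the process and of a stationary state [13,14], or the first fires after an empty start [15–17]. We know of no proof in the literature that the tree correlation length of the stationary state diverges at all.

Here we give such a proof. Our main result is that in two dimensions

$$\sum_y C(y)\ \ge\ c\,\frac{1-\rho}{\ln^2(p/f)}\ \sum_y K(y), \tag{1.1}$$

where $C$ is the correlation function of trees and $K$ that of clusters. No scaling hypothesis is used, and the constant does not depend on the system size. We then derive a second bound, which shows that the three exponents of [5] quoted above cannot all be asymptotic, and a third one for unequal times. Two auxiliary estimates are proved in the appendices.

The model lives on a periodic cubic lattice in $d$ dimensions, of linear size $L\ge3$ and volume $V=L^d$. It evolves as follows:

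a) An empty site grows a tree at rate $p$.

b) A tree is struck at rate $f$, and its whole nearest-neighbour cluster is removed at once.

This is the continuous-time form of the rules in [5] and has the same stationary state. That state is unique and has the symmetries of the lattice. We set $p=1$ and assume $0<f\le1$. We generate the dynamics from independent Poisson processes at each site, *birth marks* of rate $1$ and *lightning marks* of rate $f$. A birth mark on a tree and a lightning mark on an empty site do nothing. The letters $c,c'$ denote positive absolute constants which may change from line to line.

## 2. Bounds in the stationary state

### 2.1 Correlation functions

Let $T(x)=1$ if there is a tree at $x$ and $T(x)=0$ otherwise, and let $\rho=\langle T(x)\rangle$. We write $A(x)$ for the cluster of $x$, which is empty if $T(x)=0$. We put $s(x)=|A(x)|$ and $s=s(0)$. The set of outer neighbours of a cluster $A$ is $\partial A$. The two correlation functions and the mean cluster size are

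$$C(y)=\langle T(0)T(y)\rangle-\rho^2,\qquad K(y)={\rm Prob}\big(y\in A(0)\big),\qquad \chi=\sum_yK(y)=\langle s\rangle .$$

A given site burns at the mean rate $f\chi$. The balance with growth reads

$$\varepsilon:=1-\rho=f\chi . \tag{2.1}$$

The fire that destroys a given tree has the size-biased law ${\rm Prob}_*(E)=\langle s\,1_E\rangle/\chi$, with averages $\langle\cdot\rangle_*$. Let $s_*$ be its median size, the smallest integer with ${\rm Prob}_*(s\le s_*)\ge1/2$. Since

$${\rm Prob}_*(s\le\chi/4)\le 1/4, \tag{2.2}$$

one has $s_*>\chi/4$.

We define the two lengths by second moments, and also introduce a correlation volume $X$:

$$\xi^2=\frac{\sum_y|y|^2|C(y)|}{\sum_y|C(y)|},\qquad \xi_c^2=\frac1\chi\sum_y|y|^2K(y),\qquad X=\frac{\sum_y|C(y)|}{C(0)} .$$

By Markov's inequality, at least three quarters of $\sum_y|C(y)|$ come from $|y|\le2\xi$. Because $|C(y)|\le C(0)$, this gives

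$$(4\xi+1)^d\ge\tfrac34X. \tag{2.3}$$

If $N_B$ is the number of trees in a set $B$, then $C(0)=\rho\varepsilon\le\varepsilon$ implies

$${\rm Var}\,N_B\le |B|\,\varepsilon X. \tag{2.4}$$

Exponents, if they exist, are defined by $\xi\sim f^{-\nu_T}$, $\xi_c\sim f^{-\nu}$ and $s_*\sim f^{-\lambda}$. For the functional forms fitted in [5], our $\xi$, $\xi_c$ and $s_*$ agree up to constant factors with the fitted $\xi$, $\xi_c$ and $s_{\max}$, provided that the exponents do not depend on the direction of $y$. This identification is needed only for the comparison with simulations.

### 2.2 Density fluctuations

We begin with the basic inequality, which holds in every dimension. Put

$$\ell=\big\lceil\log_2(4s_*/\chi)\big\rceil\ge1 .$$

For a set of sites $B$, let $B^\circ$ consist of those $x$ for which all sites within $2s_*$ lattice steps of $x$ lie in $B$.

**Theorem 1.** *For every set $B$,*

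$${\rm Var}\,N_B\ \ge\ \frac{2^{-13}}{d\,\ell^2}\,(1-\rho)\,\chi\,|B^\circ| . \tag{2.5}$$

*In particular $\sum_yC(y)\ge 2^{-13}(d\ell^2)^{-1}(1-\rho)\sum_yK(y)$.*

The second statement is the case where $B$ is the whole lattice. The difficulty with the first is that the loss of trees in one fire might be compensated by the absence of later fires. The model is not monotone, and the effect of a single stroke can spread far. We shall single out a set of strokes whose effects provably do not spread.

*Step 1: choice of scales.* By (2.2), ${\rm Prob}_*(\chi/4<s\le s_*)\ge1/4$. This range is covered by the $\ell$ intervals $(m,2m]$ with $m=2^j\chi/4$, $0\le j<\ell$. One of them has probability at least $1/(4\ell)$ under ${\rm Prob}_*$. For this value of $m$ we have $\chi/4\le m<s_*$ and

$$\pi:={\rm Prob}(m<s\le2m)\ge\frac{\chi}{8\ell m}. \tag{2.6}$$

We choose a size $M$ and a time $h$ by

$$M=2m,\qquad h=\frac{\chi}{64\,d\,\ell\,m}.$$

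With (2.1) and (2.6) these satisfy

$$h\le\frac1{16},\qquad h\le\frac\pi8,\qquad fMh\le\frac1{32d}. \tag{2.7}$$

*Step 2: the apparent configuration.* Start the process at time $0$ in the stationary state. Besides the true configuration we follow an *apparent* one, which initially coincides with it. Its clusters are called *small* if they have at most $M$ sites, and *large* otherwise. It evolves by three rules.

a) A birth mark occupies its site.

b) A lightning mark on a small apparent cluster is left unread and does not change the apparent configuration. All other lightning marks are read when they arrive. A mark on a large apparent cluster removes that cluster.

c) Whenever a birth creates or enlarges a large apparent cluster $A$, this cluster is *inspected*. All unread marks on its sites are read, and the apparent configuration on $A$ is replaced by the true one.

A space-time point $(x,u)$ with $u\le t$ is *hidden at time $t$* if $x$ was in a small apparent cluster at time $u$ and has not been inspected during $(u,t]$. For an apparent cluster $A$ at time $t$, let $H_t(A)$ be the set of hidden points over its sites. Let $\mathcal F_t$ contain the initial state, the birth marks up to time $t$, and what has been read of the lightning process up to time $t$. The construction has three properties.

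(i) Every true tree is an apparent tree.

(ii) The true configuration on an apparent cluster $A$ is a function of $\mathcal F_t$ and of the lightning marks in $H_t(A)$. If there are no such marks, $A$ is a true cluster. For large $A$ the set $H_t(A)$ is empty.

(iii) Given $\mathcal F_t$, the lightning marks in the hidden region form a Poisson process of rate $f$.

We prove (i) and (ii) together by induction over the marks. Births, inspections and true fires preserve (i). So does the removal of a large apparent cluster, because by (ii) it is a true cluster and burns at the same moment.

For (ii), note that a site is truly occupied when its hidden time interval begins. By (i), an unread mark at $(x,u)$ can burn only sites in the apparent cluster of $x$ at time $u$. A small apparent cluster never shrinks, and its sites are inspected together. The mark and all the sites which it affects therefore remain hidden, and in a common apparent cluster, until they are inspected. Hence the true evolution in $H_t(A)$ is driven only by the marks in $H_t(A)$. This proves (ii). It also shows that the apparent configuration is determined by $\mathcal F_t$.

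Finally, changing the lightning marks in the hidden region changes neither that region nor anything that has been read. The region that has been read is thus a stopping set. The strong Markov property of Poisson processes says that, given a stopping set and the marks in it, the marks outside it are still Poisson with the original rate (see e.g. [21]). This is (iii).

*Step 3: the conditional variance.* For an apparent cluster $A$ at time $h$, let $Y_A$ be the number of truly empty sites in $A\cap B$. Then $N_B$ equals a function of $\mathcal F_h$ minus $\sum_AY_A$. By (ii) and (iii) the $Y_A$ are independent given $\mathcal F_h$, so

$${\rm Var}\,N_B\ge\Big\langle\sum_A{\rm Var}(Y_A\,|\,\mathcal F_h)\Big\rangle .$$

For any $Y\ge0$, the Cauchy–Schwarz inequality $\langle Y\rangle^2\le{\rm Prob}(Y>0)\langle Y^2\rangle$ gives ${\rm Var}\,Y\ge{\rm Prob}(Y=0)\langle Y^2\rangle$. The volume of $H_h(A)$ is at most $Mh$. Hence $Y_A=0$ with conditional probability at least $e^{-fMh}$.

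To bound the second moment, we keep only the case where $H_h(A)$ contains exactly one lightning mark, say at $(x,u)$. This mark burns precisely the apparent cluster $S(x,u)$ of $x$ at time $u$. The empty sites of $A$ at time $h$ then form the set $S'(x,u)$ of those sites of $S(x,u)$ which have no birth mark in $(u,h]$. Such a single mark has probability density at least $fe^{-fMh}$. Therefore

$${\rm Var}\,N_B\ge f e^{-2fMh}\sum_x\int_0^h du\ \Big\langle 1\{(x,u)\text{ hidden at time }h\}\ |S'(x,u)\cap B|^2\Big\rangle . \tag{2.8}$$

*Step 4: enough points remain hidden.* Suppose that the true cluster of $x$ at time $u$ has a size in $(m,M]$. By (i) it is contained in $S(x,u)$. The latter cannot be large, since it would then be the true cluster. So $m<|S(x,u)|\le M$ with probability at least $\pi$. The birth marks after time $u$ are independent of $S(x,u)$. By Markov's inequality they hit more than half of its sites before time $h$ with probability at most $2h$. Thus

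$${\rm Prob}\big(|S(x,u)|\le M,\ |S'(x,u)|\ge m/2\big)\ge(1-2h)\,\pi . \tag{2.9}$$

It remains to control the inspections. Let $Z$ be the number of births in $[0,h]$ which carry $x$ from a small apparent cluster into a large one. Such a birth joins at most $2d$ apparent clusters, with a total hidden volume of at most $2dMh$. By (iii), this volume is free of lightning marks with conditional probability at least $e^{-2dfMh}>1/2$. In that case all the joined clusters are true clusters, and the *true* size $s(x)$ jumps from at most $M$ to more than $M$.

In the stationary state such jumps occur at the same rate as jumps in the opposite direction. The latter require that $x$ burns, so their rate is at most $\varepsilon$. Consequently, by (2.7),

$$\langle Z\rangle\le2\varepsilon h\le\pi/4 .$$

Subtracting this from (2.9), we find that with probability at least $\pi/2$ the point $(x,u)$ is hidden at time $h$ and $|S'(x,u)|\ge m/2$. For $x\in B^\circ$ we then also have $S(x,u)\subset B$, because $M<2s_*$. Inserting this into (2.8) and using (2.6) and (2.7) gives

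$${\rm Var}\,N_B\ge\frac f2\,|B^\circ|\,h\,\frac\pi2\,\frac{m^2}4\ge\frac{f\chi^2\,|B^\circ|}{2^{13}\,d\,\ell^2}.$$

Since $f\chi=1-\rho$, this is (2.5). ∎

The product $(1-\rho)\chi$ in (2.5) is the correct order of magnitude in at least one regime. For fixed $V$ and $f\to0$, the full lattice is emptied at rate $fV$ and then refills. To first order in $f$ this gives $\sum_yC(y)=fV(V+1)/2$ and $(1-\rho)\chi=fV^2$.

For large lattices one can compare with the rough values of the density variance in Table I of [8]. They correspond to $\sum_yC(y)/\chi$ between about $0.4$ and $0.8$ for $125\le p/f\le64000$, where $1-\rho\approx0.6$.

### 2.3 Cluster-size distribution

To obtain a power law from Theorem 1, we need a lower bound on $\chi$ and an upper bound on $s_*$. In two dimensions, and for $L\ge5/f$,

$$\chi\ge\tfrac1{10}f^{-2/3},\qquad s_*\le c\,f^{-12}. \tag{2.10}$$

The second bound is proved in Appendix B. Its exponent is very crude, but it enters only through a logarithm.

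For the first bound, put $k=\lceil4\chi\rceil$, so that $k\le L$, and consider $\varphi=\sqrt{\min(s,k)}$. A cluster with $1\le s<k$ sites meets at least $\sqrt s$ rows or at least $\sqrt s$ columns, and it fills none of them. It therefore has at least $\sqrt s$ empty neighbours. A birth at any of these raises $\varphi$ by at least $1/(3\sqrt s)$. Fires lower $\langle\varphi\rangle$ at a rate of at most $\varepsilon\sqrt k$. Stationarity thus requires

$$\varepsilon\sqrt k\ge\tfrac13\,{\rm Prob}(1\le s<k)\ge\tfrac13\big(\rho-\tfrac14\big).$$

If $\rho\ge1/2$, then $\chi\ge1/2$ and $k\le6\chi$. Hence $f\chi\sqrt{6\chi}\ge1/12$, which gives $\chi\ge(30f)^{-2/3}$. If $\rho<1/2$, then $\chi>1/(2f)$ by (2.1). The claim follows in both cases.

From (2.10) we get $\ell\le c\ln(1/f)$ for $f\le1/2$. Theorem 1, together with (2.3) and (2.4), now yields our main result.

**Theorem 2.** *In two dimensions, for $f\le1/2$ and $L\ge5/f$, inequality (1.1) holds, and*

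$$4\xi+1\ \ge\ \frac{c}{\ln(1/f)}\sqrt{\frac{1-\rho}{f}}\ \ge\ \frac{c'\,f^{-1/3}}{\ln(1/f)} . \tag{2.11}$$

Thus $\nu_T\ge1/3$ in any case. If $\rho$ stays away from one, as it does in all simulations, then $\nu_T\ge1/2$.

The effect is not due to correlations at distances of order $L$. Take for $B$ a square of side $8s_*$, so that $|B^\circ|\ge|B|/4$. Then (2.5) bounds the sum of $|C(y)|$ over $|y|\le cf^{-12}$ from below. This range does not depend on $L$, so the bound survives the thermodynamic limit.

A different argument gives more if the fires are nearly compact. Let $\Lambda_r$ be the set of sites whose coordinates differ from those of the origin by at most $r$, and put $\sigma(r)=\langle|A(0)\cap\Lambda_r|\rangle_*$.

**Theorem 3.** *In every dimension and for every integer $r\ge1$,*

$$X\ge\frac{\sigma(r)^2-1}{12\,(8r)^d}. \tag{2.12}$$

*In particular*

$$X\ge\frac{s_*^2/16-1}{12\,(16\xi_c+8)^d}. \tag{2.13}$$

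The idea is that $N=N_B$ rises slowly and falls in jumps, so that it cannot be concentrated on a scale below the jump size. Choose a function $\phi$ on the integers with $\phi(i+1)-\phi(i)=(i-\langle N\rangle)^2$. For a cluster $A$, put $j_A=|A\cap B|$. Stationarity of $\langle\phi(N)\rangle$ gives

$$\big\langle(|B|-N)(N-\langle N\rangle)^2\big\rangle=\Big\langle\sum_Af|A|\sum_{i=N-j_A}^{N-1}(i-\langle N\rangle)^2\Big\rangle .$$

The squared distances of $j$ consecutive integers from any real number add up to at least $j(j^2-1)/12$. Hence

$$|B|\,{\rm Var}\,N_B\ge\frac f{12}\sum_{x\in B}\big\langle s(x)\,(|A(x)\cap B|^2-1)\big\rangle ,$$

and all terms of the sum are non-negative.

If $4r\le L$, take for $B$ a cube of side $4r$ and keep the $(2r)^d$ central sites $x$, for which $x+\Lambda_r\subset B$. By (2.1) and Jensen's inequality, the right-hand side is at least $(2r)^d\varepsilon(\sigma(r)^2-1)/12$. Now (2.4) gives (2.12). If $4r>L$, take for $B$ the whole lattice. This gives (2.12) with the smaller number $V$ in place of $(8r)^d$.

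For (2.13), let $r=\lceil2\xi_c\rceil$. Then

$$\Big\langle\frac{|A(0)\setminus\Lambda_r|}{s}\Big\rangle_*=\frac1\chi\sum_{y\notin\Lambda_r}K(y)\le\frac14 .$$

Since ${\rm Prob}_*(s\ge s_*)\ge1/2$, it follows that $\sigma(r)\ge s_*(\frac12-\frac14)=s_*/4$. ∎

In terms of exponents, (2.3) and (2.13) say that $d\nu_T\ge2\lambda-d\nu$. In two dimensions this is

$$\nu_T\ge\lambda-\nu . \tag{2.14}$$

With the fractal dimension $\mu=\lambda/\nu$ of the clusters, it reads $\nu-\nu_T\le(2-\mu)\nu$. So $\xi$ can have a smaller exponent than $\xi_c$ only to the extent that the clusters fail to be compact.

The estimates of [5] give $\lambda-\nu=0.594\pm0.02$, against $\nu_T=0.541\pm0.004$. They violate (2.14) by more than the sum of the quoted errors. The value $\lambda=1/(3-\tau)=1.189\pm0.008$, also given in [5], makes the violation larger. At least one of the three exponents must therefore be an effective one. The smaller estimate $\lambda\approx1.08$ discussed in [7] would be compatible with (2.14).

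In one dimension clusters are intervals, so $\sigma(s_*)\ge s_*/2$. Then (2.12) gives $X\ge(s_*^2/4-1)/(96s_*)$, and hence $\xi\ge c\chi$ once $\chi$ is large. The density of empty sites is known to be of order $1/\ln(p/f)$ [9,10], so that $\nu_T\ge1$. The value $\nu_T\approx0.83$ found in [6] is thus not asymptotic either.

### 2.4 Time evolution

Let $T_t(x)$ be the occupation number at time $t$ in the stationary process, and put $C(y,t)=\langle T_0(0)T_t(y)\rangle-\rho^2$. This function can be compared with $K$ at each distance separately.

**Theorem 4.** *For $y\ne0$ put $\kappa=K(y)/\chi\le1$ and $t=\kappa/10$. Then, in every dimension,*

$$C(y,0)-C(y,t)\ge\frac{1-\rho}{40}\,\kappa^2 . \tag{2.15}$$

To see this, let $\Delta_x=T_t(x)-T_0(x)$. Stationarity and reflection symmetry give

$$\langle\Delta_0\Delta_y\rangle=2\,[C(y,0)-C(y,t)].$$

Suppose that $0$ and $y$ are initially in the same cluster, that $0$ receives a lightning mark before time $t$, and that neither site receives a birth mark before time $t$. Then $\Delta_0=\Delta_y=-1$. This event has probability

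$$K(y)(1-e^{-ft})e^{-2t}\ge0.77\,\varepsilon\kappa t,$$

where we used $fK(y)=\varepsilon\kappa$ and $t\le1/10$.

The product $\Delta_0\Delta_y$ is negative only if one of the two sites burns while the other changes from empty to occupied. A given site burns before time $t$ with probability at most $\varepsilon t$. By Appendix A, even when all the fires are given, an initially empty site is occupied at time $t$ with probability at most $e^t-1$. The negative contributions therefore add up to at most

$$2\varepsilon t(e^t-1)\le0.22\,\varepsilon\kappa t .$$

Hence $\langle\Delta_0\Delta_y\rangle\ge\varepsilon\kappa t/2$, which is (2.15). ∎

If $|C(y,t)|\le b\,e^{-|y|/\xi'}$ holds for all $0\le t\le1/10$, then (2.15) implies

$$K(y)\le\chi\,(80b/\varepsilon)^{1/2}\,e^{-|y|/(2\xi')}.$$

The decay length of $K$ is thus at most twice that of the tree correlations over a short time interval. A splitting with $\nu_T<\nu$ could only be a peculiarity of equal times.

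### 2.5 Summary of the bounds

Table 1 collects the consequences for the exponents.

| quantity | bound | Monte-Carlo value [5,6] |
|---|---|---|
| $\nu_T$ in $d=2$ | $\ge1/3$, and $\ge1/2$ if $\rho$ stays away from $1$ | $0.541\pm0.004$ |
| $\nu_T+\nu-\lambda$ in $d=2$ | $\ge0$ | $-0.053\pm0.021$ |
| $\nu_T$ in $d=1$ | $\ge1$ | $0.8336\pm0.0036$ |

*Table 1: Exact bounds compared with published estimates. The last two estimates are excluded as asymptotic values.*

## 3. Conclusions

We have proved that the tree correlation length of the two-dimensional forest-fire model diverges at least like a power of $p/f$. The variance of the number of trees in a large box exceeds that of independent sites of the same density by a factor of at least $c\chi/\ln^2(p/f)$. The proof uses only the dynamical rules, so it is not affected by the failure of simple scaling seen in [7,8]. We have also shown that the exponents from which two different length scales were inferred in [5] are not consistent with each other.

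Several questions remain open. We have not shown that the exponents exist, nor that $\rho$ stays away from one. We have no upper bound on $\xi$, and we have not decided whether $\nu_T=\nu$ at equal times. By (2.14), the inequality $\nu_T<\nu$ is possible only if the large fires have a dimension strictly below two.

## Appendix A. The process conditioned on its fires

We say that a fire which burns the cluster $F$ *touches* the sites of $F\cup\partial F$. Fix a time $t$. Let $\mathcal G$ consist of the configuration at time $0$ together with the times and the burnt clusters of all fires in $[0,t]$. The following is a lattice analogue of the description of the mean-field model by ages [18].

*Given $\mathcal G$, the variables $T_t(x)$ are independent. Suppose that $x$ is initially empty, and let $u$ be the last time at which it is touched, with $u=0$ if it is never touched. Then $q_x={\rm Prob}(T_t(x)=1|\mathcal G)$ satisfies*

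$$\frac{q_x}{1-q_x}=\int_0^{t-u}e^{(1-f)v}\,dv . \tag{A.1}$$

Indeed, given the initial state, the probability density of a trajectory is

$$\prod_{\text{fires }F}f|F|\ \prod_x\exp\Big(-\int_0^t\big[1-T_v(x)+fT_v(x)\big]dv\Big).$$

Once the fires are given, the first product is constant. The constraints on the birth times are that, just before each fire, $F$ is occupied and $\partial F$ is empty. These constraints hold site by site, so the conditional law factorizes.

After time $u$ the site $x$ either stays empty, with weight $e^{-(t-u)}$, or grows a tree at time $t-v$, with weight $e^{-(t-u-v)}e^{-fv}dv$. The ratio of these weights gives (A.1). In particular $q_x\le e^t-1$. If $x$ is never touched, then $q_x/(1-q_x)\ge t$.

## Appendix B. A polynomial bound on the size of fires

We show that in two dimensions, for all $M$ above an absolute constant,

$${\rm Prob}_*(s>2M)\le c\,M^{-1/12}/f . \tag{B.1}$$

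This implies $s_*\le cf^{-12}$. The parameter $M$ is unrelated to that of Section 2.2.

Put $\Psi=\sum_A(|A|-M)_+$, where $z_+=\max(z,0)$. For a site $y$, let $a_1\ge\dots\ge a_4\ge0$ be the sizes of the distinct clusters adjacent to $y$ when $y$ is made empty, padded with zeros. A birth at $y$ increases $\Psi$ by

$$D_y=\Big(1+\sum_ia_i-M\Big)_+-\sum_i(a_i-M)_+ .$$

This quantity does not depend on $T(y)$. It satisfies $0\le D_y\le1+3\min(a_2,M)$, and it vanishes unless $a_1\ge M/5$. Stationarity of $\langle\Psi\rangle$ gives

$$\langle(1-T(0))D_0\rangle=f\langle(s-M)_+\rangle\ge\tfrac12\,\varepsilon\,{\rm Prob}_*(s>2M). \tag{B.2}$$

It is therefore enough to bound the left-hand side by $c\chi M^{-1/12}$. We evaluate it at time $\delta=M^{-2/3}$, and distinguish whether or not the origin has been touched during $[0,\delta]$.

**Untouched sites.** Here we use the fluctuation argument of Aizenman, Kesten and Newman [19]; see also [20]. Condition on $\mathcal G$ for the interval $[0,\delta]$. Let $U$ be the set of untouched sites which are initially empty. An untouched site which is empty at time $\delta$ belongs to $U$.

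Put $g_y=(T(y)-q_y)/q_y$ for $y\in U$, and $g_y=0$ otherwise. By Appendix A, these variables are conditionally independent, with mean zero and variance at most $1/\delta$.

Explore the cluster of $x$ site by site, and let $G_x$ be the sum of $g_y$ over the sites examined. These sites form $A(x)\cup\partial A(x)$, or $\{x\}$ if $x$ is empty. Their mean number is at most $\varepsilon+5\chi\le6\chi$. The partial sums form a martingale, so $\langle G_x^2\rangle\le6\chi/\delta$.

Summing over clusters in two ways gives

$$\sum_{x:\,s(x)>M}\Big(1-\frac M{s(x)}\Big)G_x=\sum_yg_yW_y,\qquad W_y=\sum_{A:\ y\in A\cup\partial A}(|A|-M)_+ .$$

Now $W_y=\sum_i(a_i-M)_++T(y)D_y$, and the first term does not depend on $T(y)$. For $y\in U$, the conditional mean of $g_yW_y$ therefore equals that of $(1-T(y))D_y$. Translation invariance and the Cauchy–Schwarz inequality yield

$$\big\langle(1-T(0))D_0\,1\{0\in U\}\big\rangle\le\big\langle|G_0|\,1\{s>M\}\big\rangle\le\sqrt{\frac{6\chi}\delta\cdot\frac\chi M}=\sqrt6\,\chi M^{-1/6}. \tag{B.3}$$

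**Touched sites.** Put $k=M^{2/3}$. The origin is empty with $a_1\ge M/5$ with probability at most $20\chi/M$. Configurations with $a_2\le k$ therefore contribute at most $4k\cdot20\chi/M=80\chi M^{-1/3}$.

The rest is at most $4M\,{\rm Prob}(E)$. Here $E$ is the event that the origin is empty and has been touched, with $a_1\ge M/5$ and $a_2>k$. We show that ${\rm Prob}(E)\le c\chi M^{-13/12}$.

Call a site a *scar* if during $[0,\delta]$ it burnt in a fire of more than $\sqrt M$ trees and received no birth mark afterwards. Call a site a *junction* if it is empty, is not a scar, and is adjacent to a scar and to two distinct clusters of more than $k$ trees. Consider three events.

- $E_1$: a fire of at most $\sqrt M$ trees touches the origin, and at time $\delta$ a neighbour of the origin is in a cluster of at least $M/5$ trees.
- $E_2$: one of the five sites within distance $1$ of the origin burns, and later one of these five sites receives a birth mark.
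- $E_3$: the origin is a junction.

Suppose that $E$ holds but $E_1$ and $E_2$ do not. The origin cannot have burnt, since all its neighbours would then have been empty and one of them must have regrown. So it lay on the boundary of a fire of more than $\sqrt M$ trees, and its neighbour in that fire is a scar. Hence $E\subset E_1\cup E_2\cup E_3$.

By (2.1), ${\rm Prob}(E_2)\le5\varepsilon\delta\cdot5\delta\le25\chi M^{-4/3}$.

For $E_3$ we use planarity. Call the clusters of more than $k$ trees, and the connected components of the set of scars, *objects*. They are disjoint and contain no junction. Contract each object to a point, and keep for each junction three edges leading to distinct objects. The result is a simple bipartite graph on the torus. By Euler's formula, such a graph has at most twice as many edges as vertices. The number of junctions is therefore at most twice the number of objects.

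Per site, the mean number of clusters of more than $k$ trees is at most $\chi/k^2$. The mean number of fires of more than $\sqrt M$ trees is at most $\varepsilon\delta/\sqrt M$. The mean number of sites removed from these fires by later birth marks is at most $\varepsilon\delta^2$, and each removal adds at most three components. Thus

$${\rm Prob}(E_3)\le2\Big(\frac\chi{k^2}+\frac{\varepsilon\delta}{\sqrt M}+3\varepsilon\delta^2\Big)\le c\,\chi M^{-7/6}.$$

For $E_1$, fix a neighbour $z$ of the origin. Let $\Theta(\omega)$ be the mean time in $[0,\delta]$ during which $s(z)\ge M/5$, when the process starts from the configuration $\omega$. Summing over the touching fires and integrating over their times, we find that the contribution of $z$ to ${\rm Prob}(E_1)$ is at most

$$\Big\langle\sum_Ff|F|\,\Theta(\omega\setminus F)\Big\rangle . \tag{B.4}$$

Here $\omega$ is stationary, and the sum runs over its clusters $F$ with $|F|\le\sqrt M$ and $0\in F\cup\partial F$. There are at most four of these.

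While $s(z)\ge M/5$, the site $z$ burns at a rate of at least $fM/5$. Each such fire after the first requires a new birth mark at $z$. Therefore $(fM/5)\,\Theta$ is at most $1+\delta$ times the probability that $s(z)$ reaches $M/5$ by time $\delta$.

Put $k'=M^{7/12}$, which is less than $M/5$ for large $M$. As long as $s(z)\le k'$, this size increases at a rate of at most $4k'$. Hence

$$\Theta(\omega)\le\frac{10}{fM}\Big(1\{s(z)>k'\text{ in }\omega\}+4k'\delta\Big).$$

Removing $F$ does not increase $s(z)$. Moreover ${\rm Prob}(s(z)>k')\le\chi/k'$ and $\langle\sum_Ff|F|\rangle\le5\varepsilon$. So (B.4) is at most

$$\frac{10}{fM}\Big(4f\sqrt M\,\frac\chi{k'}+20\,\varepsilon k'\delta\Big)=240\,\chi M^{-13/12}.$$

Adding the bounds for $E_1$, $E_2$ and $E_3$ gives ${\rm Prob}(E)\le c\chi M^{-13/12}$. Together with (B.2) and (B.3), this proves (B.1). ∎
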